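\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\gcal}{\mathcal{G}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\scal}{\mathcal{S}}
\newcommand{\Mh}{\widehat{M}}
\newcommand{\Mt}{\widetilde{M}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Two nodal domains for twisted Kaluza-Klein metrics]
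{Two nodal domains for eigenfunctions of generic twisted Kaluza-Klein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\ge 3$ we construct a closed Riemannian manifold on which
every Laplace eigenfunction has exactly two nodal domains, unless it is pulled
back from a circle. The number of exceptions among the first $N$ eigenfunctions
is of order $N^{1/n}$, whereas the circle bundle theorems of Jung and Zelditch
leave out order $N^{1-1/n}$. In particular the mean number of nodal domains tends
to $2$. In odd dimensions the spectrum is simple and the isometry group is finite.

These examples come from a two nodal domain theorem for generic metrics invariant
under a local torus action, which may have monodromy and need not be free. It
applies also to spheres of even dimension at least four, and its conclusion
persists on the universal cover.
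\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the number $\nu(u)$ of nodal domains of a real
eigenfunction, $\Delta u=-\lambda u$, on a closed Riemannian manifold $(M,g)$.
Jung and Zelditch \cite{JZ1} discovered that for a generic Kaluza-Klein metric on
a nontrivial circle bundle over a surface, $\nu(u)=2$ whenever $u$ is not
invariant under the circle action. Their theorem was extended to circle bundles of
higher dimension in \cite{JZ2}, and to free torus actions by Cianci, Judge, Lin
and Sutton \cite{CJLS}.

In all three works $u$ is the real part of an equivariant eigenfunction, and the
regions where $u$ has a given sign are joined together around a regular zero of
that eigenfunction. Such a zero requires a base of dimension at least two. Hence
the invariant eigenfunctions, to which the theorems do not apply, account for at
least order $\Lambda$ of the eigenvalues below $\Lambda$. Moreover, the
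eigenvalues to which the theorems do apply are all double.

We show that the \emph{monodromy} of a torus bundle can take the place of the
zero. The base may then be a circle. This reduces the number of exceptional
eigenfunctions to order $\Lambda^{1/2}$ in every dimension $n\ge3$, and it allows
the spectrum to be simple (Theorem \ref{SPARSE}). The same proof treats torus
actions that are not free.

\subsection{Twisted Kaluza-Klein metrics}\label{INTRODEF}

Let $T=\R^d/2\pi\Z^d$ with $d\ge1$, let $F$ be a finite group acting on $T$ by
automorphisms, and put $G=T\rtimes F$. Let $M$ be closed and connected, of
dimension $n=d+b$ with $b\ge1$.

\begin{defi}
A \emph{torus structure} on $M$ is a smooth action of $G$ on a closed connected
manifold $\Mh$ such that $F$ acts freely, $M=\Mh/F$, and the set of points with
nontrivial stabilizer in $G$ has codimension at least two. We write $\Mh_0$ for
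the complement of this set and call the $b$-manifold $B=\Mh_0/G$ the \emph{base}.
A \emph{Kaluza-Klein metric} is a smooth metric on $M$ whose lift to $\Mh$ is
$T$-invariant.
\end{defi}

Principal torus bundles are the case $F=1$, $\Mh_0=\Mh$. Affine torus bundles with
finite monodromy group $F$ are also included. In general these are special cases
of the F-structures of Cheeger and Gromov \cite{CG}. As in \cite{CJLS}, we let the
metric on the fibers vary from point to point. We give the space $\gcal$ of
Kaluza-Klein metrics the $C^\infty$ topology, and `generic' refers to a residual,
hence dense, subset.

Functions on $M$ are identified with $F$-invariant functions on $\Mh$, and are
called \emph{invariant} if they are also $T$-invariant. The group $F$ acts on the
weights $k\in\Z^d$ of $T$. A \emph{sector} is a set
$O=\{\pm\gamma k:\gamma\in F\}$. If $k\neq0$ we write
\[
O=\{\pm k_1,\dots,\pm k_p\},\qquad k_j\in Fk,\qquad |O|=2p .
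\]
We call $O$ \emph{real} if $-k\in Fk$, and \emph{complex} otherwise. The sector
$\{0\}$ is real. Let $\hcal_O$ be the space of real $L^2$ functions on $M$ whose
Fourier components along $T$ have weights in $O$. For $O\ne\{0\}$ its elements
have the form
\begin{equation}\label{DECOMP}
u=2\Re\,(u_1+\dots+u_p),\qquad u_j(\theta x)=e^{ik_j\cdot\theta}u_j(x)
\quad(\theta\in T,\ x\in\Mh).
\end{equation}
When $p=1$, the function $u_1$ defines a section of a real plane bundle
$L_O\to B$ (see Section \ref{GEOMSECT}).

\begin{defi}\label{TWISTED}
The torus structure is \emph{twisted} if for every sector $O\neq\{0\}$,
\begin{itemize}
\item[(i)] $k_1,\dots,k_p$ are linearly independent over $\R$;
\item[(ii)] if $p=1$, the Euler class of $L_O$ is nonzero.
\end{itemize}
\end{defi}

For a principal circle bundle this says that the Euler class has infinite order.
For a $T^2$ bundle whose monodromy group is generated by a quarter turn, $p=2$ in
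every nonzero sector, so the structure is twisted whatever the base may be.

\subsection{Statement of results}

We first describe the generic eigenspaces.

\begin{theo}\label{GENERIC}
Let $M$ carry a twisted torus structure. For a generic Kaluza-Klein metric, every
real eigenspace $E$ of $\Delta$ is contained in a single $\hcal_O$, and
\begin{enumerate}
\item $\dim E=1$ if $O$ is real, and $\dim E=2$ if $O$ is complex.
\end{enumerate}
If $O\ne\{0\}$ and $0\neq u\in E$, then moreover
\begin{enumerate}
\setcounter{enumi}{1}
\item the functions $|u_1|^2,\dots,|u_p|^2$ are linearly independent;
\item $0$ is a regular value of $\Phi=(u_1,\dots,u_p):\Mh_0\to\C^p$.
\end{enumerate}
\end{theo}

Our main result is the following.

\begin{theo}\label{MAIN}
Let $M$ carry a twisted torus structure and a metric with the properties of
Theorem \ref{GENERIC}. Then every real eigenfunction that is not invariant has
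exactly two nodal domains and a connected nodal set. The same is true of its
pullback to any connected covering space of $M$.
\end{theo}

The number of invariant eigenfunctions with eigenvalue at most $\Lambda$ is of
order $\Lambda^{b/2}$ \cite{BH}, so the theorem applies to a subsequence of density
one of any eigenbasis. It applies, for instance, to circle actions with fixed
points on $S^{2r}$ and $\CP^r$, $r\ge2$ (Section \ref{OTHER}). Its strongest
consequence comes from taking $b=1$.

\begin{theo}\label{SPARSE}
For every $n\ge3$ there are a closed connected $n$-manifold $M$, a fiber bundle
$\pi:M\to S^1$ and a smooth metric $g$ on $M$ with the following properties.
\begin{enumerate}
\item Every real eigenfunction that is not a pullback under $\pi$ has exactly two
nodal domains and a connected nodal set.
\item The eigenvalues of the pullback eigenfunctions are simple, and the number of
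them below $\Lambda$ is asymptotic to $c\,\Lambda^{1/2}$ for some $c>0$.
\item If $n$ is odd, the whole spectrum is simple, the isometry group is finite,
and $g$ may be taken arbitrarily close in $C^\infty$ to a flat metric.
\end{enumerate}
\end{theo}

\begin{coro}\label{MEAN}
For any real orthonormal eigenbasis $\{\varphi_j\}$ of this manifold, ordered by
eigenvalue,
\[
\#\{j\le N:\nu(\varphi_j)\ne2\}\asymp N^{1/n},\qquad
\frac1N\sum_{j\le N}\nu(\varphi_j)=2+O\big(N^{2/n-1}\big).
\]
\end{coro}

In dimension three, the theorem of \cite{JZ1} leaves out order $N^{2/3}$ of the
first $N$ eigenfunctions, and Corollary \ref{MEAN} replaces this by $N^{1/3}$. In
dimension $n$, the results of \cite{JZ2} and \cite{CJLS} leave out order
$N^{1-1/n}$ for circle bundles, and at least order $N^{2/n}$ for torus bundles.

\begin{rema}
One would like to have no exceptions at all. A manifold on which every nonconstant
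eigenfunction has two nodal domains would give a negative answer to
Hoffmann-Ostenhof's question \cite{HO} whether $\nu(\varphi_j)$ is always
unbounded. We do not obtain such a manifold. The nonconstant pullback
eigenfunctions in Theorem \ref{SPARSE} have $2,2,4,4,6,6,\dots$ nodal domains.
Since every torus structure has $b\ge1$, the exponent $1/2$ is the smallest that
Theorem \ref{MAIN} can give.
\end{rema}

\subsection{Outline of the proof}

On a $T$-orbit, the function \eqref{DECOMP} is a sum
$2\sum_j|u_j|\cos\vartheta_j$ whose phases can be varied independently. Every
point where $u>0$ can therefore be joined to a maximum of $u$ on its orbit. It
follows that, on the universal cover, an abelian group of translations permutes
the positive nodal domains transitively. The $j$-th generator of this group acts
trivially as soon as $|u_j|<\sum_{l\ne j}|u_l|$ at a single point. When $p\ge2$
the monodromy permutes the $|u_j|$, and this produces such a point for every $j$.
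When $p=1$ we use a loop around a regular zero instead, which is the idea of
\cite{JZ1}. The details are in Section \ref{NODALSECT}.

Theorem \ref{GENERIC} is proved in Section \ref{PERTSECT}. We split eigenvalues by
first variations, as in Bando and Urakawa \cite{BU}, and obtain transversality
from Uhlenbeck's Green's function argument \cite{U}. For $F=1$ and a free action,
generic irreducibility of the eigenspaces and regularity of the zeros are due to
\cite{JZ1,JZ2,CJLS}. For finite groups, generic irreducibility was studied by
Zelditch \cite{Z} and proved in general by Morozov and Shelukhin \cite{MS}. The
even-dimensional examples are circle bundles over the odd-dimensional ones. They
require a genericity statement in which the base metric is frozen, which we prove
in Section \ref{CIRCLESECT}. The examples themselves are in Section \ref{EXSECT}.

For context, the sequences of eigenfunctions with two nodal domains found by
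Stern \cite{St} and Lewy \cite{L} in dimension two, and the eigenbasis of the flat
$3$-torus in \cite{JZ1}, are special choices inside eigenspaces of large dimension.
By Theorem \ref{SPARSE}(3), almost all eigenfunctions can have two nodal domains
even when there is no multiplicity and no continuous symmetry.

\section{Geometric background}\label{GEOMSECT}

In Sections \ref{GEOMSECT}--\ref{NODALSECT} we fix a twisted torus structure.
Integrals are taken over $\Mh$, and $d\theta$ is the Haar probability measure on
$T$. We use two standard facts about solutions of $\Delta v=-\lambda v$ on a
connected open set. A solution that vanishes on a nonempty open subset vanishes
identically \cite{A}. A nonzero real solution takes both signs near each of its
zeros, by the strong maximum principle.

\subsection{Equivariant decomposition}

For a real $F$-invariant function $u$, put
$u_{(k)}(x)=\int_Tu(\theta x)e^{-ik\cdot\theta}d\theta$. Then
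\begin{equation}\label{SYM}
u_{(-k)}=\overline{u_{(k)}},\qquad u_{(\gamma k)}(\gamma x)=u_{(k)}(x)
\quad(\gamma\in F).
\end{equation}
The decomposition $L^2(M)=\bigoplus_O\hcal_O$ does not depend on $g\in\gcal$. It
is orthogonal and is preserved by $\Delta$. In \eqref{DECOMP} we have
$u_j=u_{(k_j)}$. By \eqref{SYM}, $u$ is determined by $u_1$, and $F$ permutes
$|u_1|,\dots,|u_p|$ transitively. If $u\ne0$ is an eigenfunction, each $u_j$ is
a nonzero eigenfunction on $\Mh$, so its zero set is nowhere dense.

If $O$ is complex, then $Ju=2\Re\sum_j iu_j$ also lies in $\hcal_O$, and $J$
commutes with $\Delta$. Put $\langle u\rangle=\R u+\R Ju$ if $O$ is complex, and
$\langle u\rangle=\R u$ if $O$ is real. An eigenspace of $\Delta|_{\hcal_O}$ is
called \emph{minimal} if it has the form $\langle u\rangle$. For $O\ne\{0\}$ and
$u,v\in\hcal_O$ we have
\begin{equation}\label{MULTIPLE}
v_1=i\eta u_1\ \text{ with }\eta\in\R\quad\Longrightarrow\quad v\in\langle u\rangle .
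\end{equation}
Indeed, $v=\eta Ju$ if $O$ is complex. If $\gamma k_1=-k_1$ for some $\gamma$,
then \eqref{SYM} gives $i\eta u_1=-i\eta u_1$, so $v=0$.

If $p=1$, let $\theta\in T$ act on $\C$ by $e^{ik_1\cdot\theta}$, and let
$\gamma\in F$ act trivially or by conjugation according as $\gamma k_1=k_1$ or
$\gamma k_1=-k_1$. We define $L_O=\Mh_0\times_G\C$. Its Euler class lies in
$H^2(B)$, with integer coefficients twisted by the orientation of $L_O$. By
\eqref{SYM}, $u_1$ is a section of $L_O$. So Definition \ref{TWISTED}(ii) implies
that
\begin{equation}\label{ZERO}
\text{if $p=1$, then $b\ge2$ and $u_1$ has a zero in $\Mh_0$ for every continuous
$u\in\hcal_O$.}
\end{equation}

\subsection{Averages over the fibers}

Let $\acal$ denote averaging of functions and tensors over $T$, and let $\odot$
denote the symmetric product. For $O\ne\{0\}$, choose $e_1,\dots,e_p\in\R^d$ with
$k_l\cdot e_j=\delta_{lj}$. Let $X_j$ be the vector field generated by $e_j$, so
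that $X_ju_l=i\delta_{lj}u_l$. For $u,v\in\hcal_O$, orthogonality of characters
gives
\begin{equation}\label{AVG}
\acal(du\odot dv)=2\Re\sum_{l}du_l\odot d\bar v_l .
\end{equation}

\begin{lemm}\label{RIGID}
Let $O\ne\{0\}$, and let $u\in\hcal_O$ be a nonzero eigenfunction with eigenvalue
$\lambda$. Let $V\subset\Mh$ be open, connected and $T$-invariant. Suppose that
$v=2\Re\sum v_j$, with $v_j$ of weight $k_j$, satisfies $\Delta v=-\lambda v$ and
$\acal(du\odot dv)=0$ on $V$. Then $v_j=i\eta_ju_j$ on $V$ for some constants
$\eta_j\in\R$.
\end{lemm}

\begin{proof}
Contracting \eqref{AVG} with $X_j$ gives $\Im(\bar u_j\,dv_j+\bar v_j\,du_j)=0$.
Contracting once more gives $\Re(\bar u_jv_j)=0$. On a ball where $u_j\neq0$ we
thus have $v_j=i\eta u_j$ for a real function $\eta$, and the first identity
becomes $|u_j|^2d\eta=0$. So $\eta$ is constant on the ball, and the claim follows
by unique continuation.
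\end{proof}

\section{Perturbation theory and genericity}\label{PERTSECT}

\subsection{Variation formulae}

Let $\scal$ be the space of smooth $G$-invariant symmetric $2$-tensors on $\Mh$.
For $S\in\scal$ and $\lambda>0$ put
\[
Q_S(u,v)=\int\Big(S(\nabla u,\nabla v)-\tfrac12(\tr S)
\big(\langle du,dv\rangle-\lambda uv\big)\Big)dV .
\]
Along a path of metrics with $\dot g=S$, the derivative of
$\int(\langle du,dv\rangle-\lambda uv)\,dV$, with $u,v,\lambda$ held fixed, is
$-Q_S(u,v)$.

We apply analytic perturbation theory \cite[Chapter VII]{K} in each $\hcal_O$
separately. Let $E$ be an eigenspace of $\Delta|_{\hcal_O}$ with eigenvalue
$\lambda$. Along an analytic path in $\gcal$, the derivatives of the eigenvalue
branches issuing from $\lambda$ are the eigenvalues of the form $-Q_S|_E$. In
particular, $\lambda$ splits if $Q_S(u,v)\ne0$ for some orthogonal $u,v\in E$.

If $E=\langle u\rangle$ is minimal, then it continues to a minimal eigenspace for
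all nearby metrics. The spectral projection of $u$ onto it depends continuously
on the metric in $C^\infty$. In a smooth family $g_s$, $s\in\R^m$, this projection
$u^s(x)$ is smooth in $(s,x)$. Differentiating the weak eigenvalue equation gives
\begin{equation}\label{DOT}
\int\big(\langle d\dot u,dv\rangle-\lambda\dot uv\big)dV
=Q_S(u,v)+\dot\lambda\int uv\,dV\qquad(v\in W^{1,1}).
\end{equation}

\begin{lemm}\label{TRACE}
Let $u$ be an eigenfunction on $M$ with eigenvalue $\lambda>0$. Let
$v\in W^{1,1}(M)$ satisfy $-(\Delta+\lambda)v=D$, where $D$ is a finite signed
measure with $\int\sigma u\,dD=0$ for every smooth $G$-invariant $\sigma$. If
$Q_S(u,v)=0$ for all $S\in\scal$, then $\acal(uv)=0$ and $\acal(du\odot dv)=0$.
\end{lemm}

\begin{proof}
As distributions, $\Delta(uv)=2\langle du,dv\rangle-2\lambda uv-uD$. Hence for
smooth $G$-invariant $\sigma$,
\begin{equation}\label{PARTS}
\int\sigma\langle du,dv\rangle\,dV
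=\int uv\,\big(\tfrac12\Delta\sigma+\lambda\sigma\big)dV .
\end{equation}
Taking $S=\sigma g$, we obtain
\[
0=Q_{\sigma g}(u,v)=\int uv\,\Big(\lambda\sigma-\frac{n-2}{4}\Delta\sigma\Big)dV .
\]
The operator $\lambda-\frac{n-2}4\Delta$ is invertible on smooth $G$-invariant
functions, so $\acal(uv)=0$. By \eqref{PARTS}, also $\acal\langle du,dv\rangle=0$.
Therefore $Q_S(u,v)=\int\langle S,\acal(du\odot dv)\rangle\,dV$. The tensor
$\acal(du\odot dv)$ is $G$-invariant and orthogonal to $\scal$, so it vanishes.
\end{proof}

\subsection{Varying the values of an eigenfunction}\label{GREEN}

Let $O\ne\{0\}$, and let $E=\langle u\rangle$ be a minimal eigenspace of
$\Delta|_{\hcal_O}$. For $x\in\Mh_0$ and $c\in\C^p$ put
\[
\ell_{x,c}(w)=\Re\sum_j\bar c_j\,w_{(k_j)}(x).
\]
On $F$-invariant functions, $\ell_{x,c}$ is integration against an $F$-invariant
measure $D_{x,c}$. This measure is obtained by pushing
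$\Re\big(\sum_jc_je^{ik_j\cdot\theta}\big)d\theta$ forward under
$\theta\mapsto\theta x$ and averaging over $F$. Its weights lie in $O$.

Suppose that $\ell=\sum_q\ell_{x_q,c^q}$ is a finite sum which annihilates $E$, and
let $D$ be the corresponding measure. Then $D$ annihilates
$\ker(\Delta+\lambda)$. So there is a unique $v$ orthogonal to this kernel with
$-(\Delta+\lambda)v=D$. It lies in $W^{1,1}$, is $F$-invariant, has weights in $O$,
and is smooth off the orbits $Gx_q$. By \eqref{DOT},
\begin{equation}\label{ELL}
\ell(\dot u)=Q_S(u,v).
\end{equation}

\begin{lemm}\label{VALUES}
Let $x_1,\dots,x_r\in\Mh_0$ lie in distinct $G$-orbits. Suppose that each
$\ell_{x_q,c^q}$ annihilates $E$, and that $\sum_q\ell_{x_q,c^q}(\dot u)=0$ for
all $S\in\scal$. Then $c^q_j=0$, except possibly when $b=1$ and $u_j(x_q)=0$. In
that case $c^q_j\in i\R\,\partial_tu_j(x_q)$, where $t$ is a coordinate transverse
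to the orbit.
\end{lemm}

\begin{proof}
For invariant $\sigma$ we have
$\int\sigma u\,dD=\sum_q\sigma(x_q)\ell_{x_q,c^q}(u)=0$. So \eqref{ELL} and Lemma
\ref{TRACE} give $\acal(du\odot dv)=0$.

Since $G$ acts freely on $\Mh_0$, the orbit $Tx_q$ has a tubular neighborhood
$V\cong T\times\R^b$ that meets the support of $D$ only inside $Tx_q$. In $V$, the
distribution $-(\Delta+\lambda)v_j$ is a positive multiple of the measure
$c^q_je^{ik_j\cdot\theta}d\theta$ on $Tx_q$. By Lemma \ref{RIGID}, $v_j$ is a
constant real multiple of $iu_j$ on each component of $V\setminus Tx_q$.

If $b\ge2$ there is only one component. Then $v_j$ agrees almost everywhere in $V$
with a smooth solution, so $c^q_j=0$.

If $b=1$, write $v_j=e^{ik_j\cdot\theta}f(t)$. Then $f$ solves a second order
ordinary differential equation with real leading coefficient and a point source at
$t=0$. So $f$ is continuous, and the jump of $f'$ is a nonzero real multiple of
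$c^q_j$. Let $v_j=i\eta^\pm u_j$ for $\pm t>0$. Continuity gives
$(\eta^+-\eta^-)u_j(x_q)=0$, and the jump of $f'$ equals
$i(\eta^+-\eta^-)\partial_tu_j(x_q)$. Both assertions follow.
\end{proof}

\subsection{Proof of Theorem \ref{GENERIC}}

For a sector $O$ and $N\ge1$, let $\lambda_{O,N}(g)$ be the $N$-th eigenvalue of
$-\Delta|_{\hcal_O}$, counted with multiplicity, and let $E_{O,N}(g)$ be its
eigenspace in $\hcal_O$. We show that each of the countably many conditions below
holds on an open dense subset of $\gcal$. In Steps 2 and 3 the condition is
imposed together with that of Step 1, so it does not depend on the choice of
$u\in E_{O,N}\setminus\{0\}$. Openness follows in each case from continuous
dependence on the metric, and we prove density. The eigenvalue $0$ is simple, so
we may assume $\lambda_{O,N}>0$.

\smallskip
\emph{Step 1: $E=E_{O,N}$ is minimal.} If it is not, choose nonzero $u,v\in E$
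with $v\perp\langle u\rangle$. Suppose that $Q_S(u,v)=0$ for all $S$, and apply
Lemma \ref{TRACE} with $D=0$. If $O=\{0\}$ we get $uv=\acal(uv)=0$, contrary to
unique continuation. If $O\ne\{0\}$, then Lemma \ref{RIGID} and \eqref{MULTIPLE}
give $v\in\langle u\rangle$, again a contradiction. So some $S$ splits the
eigenvalue, and an arbitrarily small perturbation lowers $\dim E_{O,N}$. After
finitely many such perturbations $E_{O,N}$ is minimal.

\smallskip
\emph{Step 2: for $O\ne\{0\}$, the $|u_j|^2$ are linearly independent.} We may
assume $p\ge2$. Choose $x_1,\dots,x_p\in\Mh_0$ in distinct $G$-orbits, with
$u_j(x_q)\ne0$ for all $j,q$. We claim that the first variations of the $p(p-1)$
numbers
\[
\log A_{qj},\qquad A_{qj}=\frac{|u_j(x_q)|^2}{|u_1(x_q)|^2}\qquad(j\ge2)
\]
are linearly independent functionals of $S$. A relation among them has the form
\[
\sum_{q,j}\tau_{qj}\Re\frac{\dot u_j(x_q)}{u_j(x_q)}=0,\qquad
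\tau_{qj}\in\R,\qquad\sum_j\tau_{qj}=0\ \text{ for each }q .
\]
Put $c^q_j=\tau_{qj}/\overline{u_j(x_q)}$. Each $\ell_{x_q,c^q}$ annihilates $u$,
and also $Ju$ if $O$ is complex. By Lemma \ref{VALUES} all $\tau_{qj}$ vanish, which
proves the claim.

Thus small perturbations move $(A_{qj})_{j\ge2}$ over a full neighborhood. The
determinant of $(A_{qj})_{1\le q,j\le p}$, whose first column consists of ones, is
a nonzero polynomial in these entries. So an arbitrarily small perturbation makes
it nonzero.

\smallskip
\emph{Step 3: for $O\ne\{0\}$, $d\Phi$ is surjective at every zero of $\Phi$ in a
given compact set $K\subset\Mh_0$.} Here $K$ runs through a countable exhaustion
of $\Mh_0$. If $\Phi(x)=0$, then every $\ell_{x,c}$ annihilates $E$. By Lemma
\ref{VALUES}, the real linear map $S\mapsto\dot\Phi(x)\in\C^p$ is surjective if
$b\ge2$. If $b=1$ it has rank at least $p$, and $p\ge2$ by \eqref{ZERO}.

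By compactness there are $S_1,\dots,S_m\in\scal$ such that, for the family
$g+\sum s_lS_l$, the derivative $\partial_s\Phi^s(x)$ has the same rank property at
every zero $(s,x)$ near $\{0\}\times K$. If $b\ge2$, the parametric transversality
theorem shows that almost every small $s$ is as required. If $b=1$, the zero set
is $T$-invariant. In $\R^m\times(\text{a transversal to the orbits})$ it lies
locally in a submanifold of dimension $m-1$, so its projection to $\R^m$ has
measure zero. For almost every small $s$ there is then no zero in $K$.

\smallskip
\emph{Step 4: $\lambda_{O,N}\ne\lambda_{O',N'}$ for $O\ne O'$.} We may assume that
$O\ne\{0\}$, that the two eigenvalues are equal, and that the conditions of Steps
1 and 2 hold for both. Let $u,u'$ be corresponding unit eigenfunctions. It is
enough to find $S$ with $Q_S(u,u)\ne Q_S(u',u')$.

If there is none, then Lemma \ref{TRACE}, applied to $u+u'$ and $u-u'$, gives
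$\acal(du\odot du)=\acal(du'\odot du')$. Evaluating \eqref{AVG} on the vector
fields generated by $\R^d$, we find
\begin{equation}\label{TENSOR}
\sum_j|u_j(x)|^2\,k_j\otimes k_j=\sum_j|u'_j(x)|^2\,k'_j\otimes k'_j
\qquad(x\in\Mh),
\end{equation}
where the right side is zero if $O'=\{0\}$. The left side is not identically zero,
so $O'\ne\{0\}$. By Step 2, as $x$ varies the right side spans the same space as
the $k'_j\otimes k'_j$. Hence $k_1'\otimes k_1'=\sum_jt_j\,k_j\otimes k_j$ for some
real $t_j$. As the $k_j$ are independent, the rank of this sum is the number of
nonzero $t_j$. So $k'_1=\kappa k_j$ for some $j$ and some real $\kappa\neq0$, and
consequently $O'=\kappa O$. After relabeling, \eqref{TENSOR} gives
$|u_j|^2=\kappa^2|u'_j|^2$ for all $j$. Since $\|u\|=\|u'\|$, we get $\kappa^2=1$
and $O'=O$, a contradiction.

\smallskip
A metric in the intersection of all these sets has the properties in Theorem
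\ref{GENERIC}. \qed

\section{Nodal domains}\label{NODALSECT}

Let $\Mt$ be the universal cover of $\Mh$, and hence of $M$. The action of $T$
lifts to an action of $\R^d$ on $\Mt$. We use the same letters for functions and
for their lifts.

\begin{prop}\label{CONNECT}
Let $O\ne\{0\}$, and let $u\in\hcal_O$ be a smooth function satisfying (2) and (3)
of Theorem \ref{GENERIC}. Then $\{u>0\}$ is connected in $\Mt$.
\end{prop}

\begin{proof}
Let $W\subset\Mt$ be the preimage of $\Mh_0\setminus\Phi^{-1}(0)$. It is open and
$\R^d$-invariant. By (3) and the definition of a torus structure, its complement
is a finite union of submanifolds of codimension at least two. So $W$ is connected
and dense. It suffices to show that the set $\ccal$ of components of
$W\cap\{u>0\}$ has one element.

The abelian group
\[
\Gamma=\{z\in\R^d:\ k_j\cdot z\in2\pi\Z\ \text{ for all }j\}
\]
preserves $u$, so it acts on $\ccal$. It is generated by $2\pi e_1,\dots,2\pi e_p$
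and the vector space $\bigcap_j\ker k_j$. The latter is connected and therefore
acts trivially on $\ccal$.

\smallskip
\emph{The action is transitive.} Let $x\in W$, and write
$u_j(x)=a_je^{i\vartheta_j}$ with $a_j\ge0$ and $|\vartheta_j|\le\pi$. Then
\begin{equation}\label{ORBIT}
u(z\cdot x)=2\sum_ja_j\cos(\vartheta_j+k_j\cdot z)\qquad(z\in\R^d).
\end{equation}
Call a point of $W$ a \emph{peak} if all $u_j$ are real and nonnegative there. At
a peak, $u>0$. Along the path $z=-t\sum_j\vartheta_je_j$, $0\le t\le1$, every term
of \eqref{ORBIT} is nondecreasing, and the path ends at a peak. So every orbit in
$W$ contains a peak, and every element of $\ccal$ that meets the orbit contains a
peak of that orbit.

If $y$ and $z\cdot y$ are peaks on the orbit of $x$, then $k_j\cdot z\in2\pi\Z$
whenever $a_j>0$. Hence $z$ is the sum of an element of $\Gamma$ and a real linear
combination of those $e_j$ with $a_j=0$. Motion in the latter directions does not
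change $u$ on the orbit. Thus the set $\ccal(x)\subset\ccal$ of components that
meet $\R^d\cdot x$ is a single $\Gamma$-orbit.

A component that meets $\R^d\cdot x$ is open, so it meets $\R^d\cdot x'$ for all
$x'$ near $x$. Therefore $\ccal(x)$ is locally constant in $x$. Since $W$ is
connected, $\Gamma$ is transitive on $\ccal$.

As $\Gamma$ is abelian, an element that fixes one component fixes all of them. It
remains to show that each $2\pi e_j$ fixes some component.

\smallskip
\emph{The case $p\ge2$.} By (2), $|u_1|$ and $|u_2|$ differ at some point of $W$.
Since $F$ permutes the $|u_j|$ transitively, for every $j$ there are $x\in W$ and
$l\ne j$ with $a_j<a_l$ at $x$. Let $y$ be a peak on the orbit of $x$. Then
\[
u(te_j\cdot y)=2\Big(a_j\cos t+\sum_{l\ne j}a_l\Big)>0\qquad(0\le t\le2\pi),
\]
so $y$ and $2\pi e_j\cdot y$ lie in the same component.

\smallskip
\emph{The case $p=1$.} By \eqref{ZERO} and (3), $u_1$ has a regular zero over
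$\Mh_0$. Near it there is a closed curve $c:[0,2\pi]\to W$ with
$u_1(c(t))=\varepsilon e^{it}$, for some $\varepsilon>0$. Along the path
$t\mapsto(-te_1)\cdot c(t)$ we have $u=2\varepsilon$. This path joins $c(0)$ to
$(-2\pi e_1)\cdot c(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
By Theorem \ref{GENERIC}, a non-invariant eigenfunction $u$ lies in a single
$\hcal_O$ with $O\neq\{0\}$, and Proposition \ref{CONNECT} applies to $\pm u$. So
$u$ has exactly two nodal domains in $\Mt$.

Suppose that its nodal set in $\Mt$ is a disjoint union of nonempty closed sets
$Z_1,Z_2$. Every zero of $u$ lies in the closure of both nodal domains, so the open
sets $V_l=\Mt\setminus Z_l$ are connected. They cover $\Mt$, and $H_1(\Mt)=0$. By
the Mayer-Vietoris sequence, $V_1\cap V_2=\{u\ne0\}$ is connected, which is false.
Hence the nodal set is connected.

On any connected covering space of $M$, the sets $\{u>0\}$, $\{u<0\}$ and $\{u=0\}$
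are the images of the corresponding sets in $\Mt$, and so are connected.
\end{proof}

\section{Circle bundles over a fixed base}\label{CIRCLESECT}

Let $(Y,g_Y)$ be a closed connected manifold of dimension $r\ge3$, and let
$P\to Y$ be a principal circle bundle whose Euler class has infinite order. We omit
pullbacks from the notation. A connection form $\alpha$ defines the metric
$g_\alpha=g_Y+\alpha^2$ on $P$. Its invariant eigenfunctions are the eigenfunctions
of $(Y,g_Y)$. The curvature $\Omega=d\alpha$ is never identically zero.

\begin{prop}\label{CIRCLE}
For generic $\alpha$, every eigenspace of $(P,g_\alpha)$ either consists of
invariant functions, or is spanned by $\Re\phi$ and $\Im\phi$, where $\phi$ has
weight $m\ge1$ and has $0$ as a regular value. Consequently, every non-invariant
eigenfunction has two nodal domains and a connected nodal set.
\end{prop}

A statement of this kind is contained in \cite[Theorem 1.2]{JZ2}. We include a
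proof because we need $g_Y$ to stay fixed at every step, including the separation
of different weights.

\begin{proof}
Let $\phi$ be an eigenfunction of weight $m\ge1$, and put
$d_H\phi=d\phi-im\phi\,\alpha$. Where $\phi\ne0$, write $\phi=Re^{i\vartheta}$ and
$\beta=d\vartheta-m\alpha$. Then $R$ and $\beta$ descend to $Y$, and
\begin{equation}\label{POLAR}
\frac{d_H\phi}{\phi}=d\log R+i\beta,\qquad d\beta=-m\Omega,\qquad
\frac{\Delta_YR}{R}=|\beta|^2+m^2-\lambda .
\end{equation}
The last identity is the real part of the eigenvalue equation.

We vary $\alpha$ to $\alpha+sa$, where $a$ is a $1$-form on $Y$. The volume form
does not change, and the derivative of $d_H\phi$ with $\phi$ fixed is $-ima\phi$.
For $u=2\Re\phi$ and $v=2\Re\psi$, with $\psi$ of weight $m$, it follows that
\[
Q_S(u,v)=2m\int\big\langle a,\Im(\bar\phi\,d_H\psi+\bar\psi\,d_H\phi)\big\rangle\,dV .
\]
Where $\phi\ne0$, write $\psi=(\xi+i\eta)\phi$. The imaginary part in the integrand
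is then $R^2(d\eta+2\xi\beta)$. So if $Q_S(u,v)=0$ for all $a$, then
\begin{equation}\label{ETA}
d\eta=-2\xi\beta .
\end{equation}
As in Section \ref{PERTSECT}, we consider one eigenvalue, or one pair of
eigenvalues, at a time. Each condition below is open, and we prove its density.

\smallskip
\emph{Step 1: the eigenspace in weight $m$ is $\C\phi$.} Otherwise it contains a
nonzero $\psi\perp\C\phi$. If no $a$ splits the eigenvalue, then \eqref{ETA} holds
for both $\psi$ and $i\psi$. So $h=\psi/\phi$ satisfies $dh=-2ih\beta$. Then
$d\beta=0$ on the dense set where $\phi\psi\ne0$, and so $\Omega\equiv0$. This is a
contradiction.

\smallskip
\emph{Step 2: $\beta\wedge d\beta\not\equiv0$.} Suppose that
$\beta\wedge d\beta\equiv0$. Since $\Omega\not\equiv0$, there is a point where
$\phi\ne0$ and $\beta\ne0$. By the Frobenius theorem there are coordinates
$y_1,\dots,y_r$ centered there in which $\beta=\rho\,dy_r$, with $\rho\ne0$. Let
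$\chi$ be compactly supported in this chart and equal to $y_1^2/2$ near $0$. Put
$\mu=R^2\sqrt{\det g_Y}$, and let $a$ be dual to the vector field
\[
\mu^{-1}(\partial_2\chi\,\partial_1-\partial_1\chi\,\partial_2).
\]
Then $\dv(R^2a)=0$, and $\langle a,\beta\rangle=0$ because $r\ge3$. Hence
\[
\dot\Delta\phi=-im\big(2\langle a,d_H\phi\rangle+(\dv a)\phi\big)
=-im\phi\,\big(R^{-2}\dv(R^2a)+2i\langle a,\beta\rangle\big)=0 .
\]
By Step 1 it follows that $\dot\lambda=0$ and $\dot\phi\in\C\phi$, so
$\dot\beta=-ma$. At the origin, $a=0$ and
$da(\partial_1,\partial_2)=-\mu^{-1}|\partial_2|^2$. So the derivative of
$(\beta\wedge d\beta)(\partial_1,\partial_2,\partial_r)$ at the origin is
$m\rho\mu^{-1}|\partial_2|^2$, which is nonzero.

\smallskip
\emph{Step 3: $0$ is a regular value of $\phi$.} Suppose that $\phi(x)=0$, and that
$\ell_{x,c}(\dot u)=0$ for all $a$. Let $v=2\Re\psi$ be as in Section \ref{GREEN}.
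By \eqref{ELL}, the equation \eqref{ETA} holds off the fiber through $x$. It gives
$0=\beta\wedge d(\xi\beta)=\xi\,\beta\wedge d\beta$. By Step 2, there is a ball on
which $\xi=0$ and $\eta$ is constant. The complement of the fiber is connected, so
$\psi=i\eta\phi$ there by unique continuation. Thus $c=0$. So
$a\mapsto\dot\phi(x)$ is surjective at every zero of $\phi$, and parametric
transversality applies as in Section \ref{PERTSECT}.

\smallskip
\emph{Step 4: the weights $m>m'\ge0$ have no common eigenvalue.} The invariant
eigenvalues do not depend on $\alpha$, while
$\dot\lambda=-4m\int\langle a,R^2\beta\rangle\,dV$ for normalized $u$. This is
nonzero for suitable $a$, which settles the case $m'=0$.

Let $m'\ge1$. If two equal eigenvalues have equal derivatives for all $a$, then
$mR^2\beta=m'R'^2\beta'$. On a ball where $\beta\wedge d\beta\ne0$ we therefore have
$R'\ne0$ and $\beta'=\kappa\beta$ for a function $\kappa$. Then
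$\beta\wedge d\beta'=\kappa\,\beta\wedge d\beta$. But $d\beta'=(m'/m)\,d\beta$, so
$\kappa=m'/m$ and $mR=m'R'$. The last identity in \eqref{POLAR} now gives
\[
|\beta|^2+m^2=(m'/m)^2\big(|\beta|^2+m^2\big),
\]
which is impossible.

\smallskip
This proves the first assertion. The second follows from Proposition \ref{CONNECT}
with $p=1$, exactly as Theorem \ref{MAIN} did.
\end{proof}

\section{Flat manifolds and spheres}\label{EXSECT}

\subsection{Bundles over the circle}

\begin{proof}[Proof of Theorem \ref{SPARSE}]
First let $n=2r+1$. Put
\[
T=\C^r/2\pi\Z[i]^r,\qquad\Mh=T\times\R/4\Z ,
\]
and let $F=\Z/4$ be generated by $(z,t)\mapsto(iz,t+1)$. The group $G$ acts freely.
The quotient $M_n=\Mh/F$ fibers over $B=\R/\Z$ with fiber $T$, and the flat metric
$|dz|^2+dt^2$ belongs to $\gcal$.

Identify the weights with $\Z[i]^r$. The nonzero sectors are $\{\pm k,\pm ik\}$.
They are real, they have $p=2$, and $k,ik$ are linearly independent over $\R$. So
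the structure is twisted. For generic $g\in\gcal$, Theorem \ref{MAIN} gives (1),
and Theorem \ref{GENERIC} shows that the spectrum is simple. An isometry then
multiplies each eigenfunction by $\pm1$. So the identity component of the compact
isometry group fixes every eigenfunction, and is trivial. This proves (3).

The invariant eigenfunctions are the pullbacks of the solutions of
$-(wy')'=\lambda wy$ on $B$. Here $w>0$ is the volume of the fiber, and derivatives
are taken in arclength for the quotient metric. Let $L$ be the length of $B$, and
let $0=\mu_0<\mu_1\le\mu_2\le\cdots$ be the eigenvalues of this periodic problem.
By Weyl's law, $\sqrt{\mu_j}\sim\pi j/L$. This proves (2), with $c=L/\pi$.

Now let $n\ge4$ be even, and let $(Y,g_Y)$ be $M_{n-1}$ with a metric as above. The
closed form $i\,dz_1\wedge d\bar z_1$ descends to $Y$, and it has nonzero integral
over a $2$-torus in a fiber. So $H^2(Y;\Z)$ has an element of infinite order. Let
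$M\to Y$ be the circle bundle with this Euler class. Give it a metric $g_\alpha$ as
in Proposition \ref{CIRCLE}, and let $\pi$ be the composition $M\to Y\to B$.

An eigenfunction on $M$ either has two nodal domains and a connected nodal set by
that proposition, or is pulled back from $Y$. In the second case its eigenvalue is
simple. Since the fibers of $M\to Y$ are connected, pulling back changes neither
the number of nodal domains nor the connectedness of the nodal set. So (1) and (2)
for $M$ follow from (1) and (2) for $Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MEAN}]
By the oscillation theorem for periodic Sturm-Liouville problems
\cite[Chapter 8, Theorem 3.1]{CL}, the eigenfunctions for $\mu_{2l-1}$ and
$\mu_{2l}$ have exactly $2l$ zeros on $B$. The fibers of $\pi$ are connected, so
their pullbacks have $2l$ nodal domains. By Weyl's law the $N$-th eigenvalue of $M$
is of order $N^{2/n}$. Hence the number of pullbacks among
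$\varphi_1,\dots,\varphi_N$ is of order $N^{1/n}$, and the sum of their nodal counts
is $O(N^{2/n})$. Every other $\varphi_j$ has $\nu(\varphi_j)=2$.
\end{proof}

\subsection{Actions with fixed points}\label{OTHER}

Let $r\ge2$, and let the circle act on $S^{2r}\subset\C^r\times\R$ by scalar
multiplication on $\C^r$. The action is free away from the two poles, and
$B=\CP^{r-1}\times(-1,1)$. For $O=\{\pm m\}$, the Euler class of $L_O$ is $\pm m$
times a generator of $H^2(B;\Z)$. So the structure is twisted.

Thus for a generic invariant metric on $S^{2r}$, every non-invariant eigenfunction
has exactly two nodal domains. This action was used in \cite{JZ2} to show that the
regularity of the nodal set, on which the argument there relies, fails for actions
that are not free. Theorem \ref{MAIN} shows that the count of nodal domains
survives.

The same conclusion holds for the action
$[z_0:e^{i\theta}z_1:\dots:e^{i\theta}z_r]$ on $\CP^r$, $r\ge2$, whose free locus is
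again $S^{2r-1}\times\R$ with the Hopf action. Neither $S^{2r}$ nor $\CP^r$ admits a
free circle action, since their Euler characteristics are nonzero.

\begin{thebibliography}{99}

\bibitem{A} N.~Aronszajn, \emph{A unique continuation theorem for solutions of
elliptic partial differential equations or inequalities of second order},
J. Math. Pures Appl. \textbf{36} (1957), 235--249.

\bibitem{BU} S.~Bando and H.~Urakawa, \emph{Generic properties of the eigenvalue of
the Laplacian for compact Riemannian manifolds}, T\^ohoku Math. J. \textbf{35}
(1983), 155--172.

\bibitem{BH} J.~Br\"uning and E.~Heintze, \emph{Representations of compact Lie
groups and elliptic operators}, Invent. Math. \textbf{50} (1979), 169--203.

\bibitem{CG} J.~Cheeger and M.~Gromov, \emph{Collapsing Riemannian manifolds while
keeping their curvature bounded. I}, J. Differential Geom. \textbf{23} (1986),
309--346.

\bibitem{CJLS} D.~Cianci, C.~Judge, S.~Lin and C.~Sutton, \emph{Spectral
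multiplicity and nodal sets for generic torus-invariant metrics},
arXiv:2207.14405.

\bibitem{CL} E.~A.~Coddington and N.~Levinson, \emph{Theory of ordinary
differential equations}, McGraw-Hill, 1955.

\bibitem{HO} T.~Hoffmann-Ostenhof, contribution to the problem session, in
\emph{Geometric aspects of spectral theory}, Oberwolfach Report 33/2012.

\bibitem{JZ1} J.~Jung and S.~Zelditch, \emph{Boundedness of the number of nodal
domains for eigenfunctions of generic Kaluza-Klein $3$-folds}, Ann. Inst. Fourier
\textbf{70} (2020), 971--1027.

\bibitem{JZ2} J.~Jung and S.~Zelditch, \emph{$2$-nodal domain theorems for higher
dimensional circle bundles}, arXiv:2207.13498.

\bibitem{K} T.~Kato, \emph{Perturbation theory for linear operators}, second
edition, Springer, 1976.

\bibitem{L} H.~Lewy, \emph{On the minimum number of domains in which the nodal
lines of spherical harmonics divide the sphere}, Comm. Partial Differential
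Equations \textbf{2} (1977), 1233--1244.

\bibitem{MS} E.~Morozov and E.~Shelukhin, \emph{Generic equivariant simplicity of
the spectrum of Laplace-type operators with finite symmetry}, arXiv:2611.15832.

\bibitem{St} A.~Stern, \emph{Bemerkungen \"uber asymptotisches Verhalten von
Eigenwerten und Eigenfunktionen}, dissertation, G\"ottingen, 1925.

\bibitem{U} K.~Uhlenbeck, \emph{Generic properties of eigenfunctions}, Amer. J.
Math. \textbf{98} (1976), 1059--1078.

\bibitem{Z} S.~Zelditch, \emph{On the generic spectrum of a Riemannian cover},
Ann. Inst. Fourier \textbf{40} (1990), 407--442.

\end{thebibliography}

\end{document}
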